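\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}
\newcommand{\cO}{\mathcal O}
\newcommand{\pow}{\mathcal P}
\newcommand{\FS}{\langle\vec d\,\rangle}
\newcommand{\lex}{\mathrm{lex}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\code}{code}
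\DeclareMathOperator{\Coll}{Coll}

\title{All Preorders Can Be Prelinearized Without a Linear Order on $\RR/\QQ$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A prelinearization of a preorder is a total preorder that extends it and keeps its strict inequalities strict. Fatalini and Serafin showed that a funicular Borel preorder can be prelinearized in a model of $\ZF+\DC$ with no nonprincipal ultrafilter on $\omega$. We remove all hypotheses on the preorder and strengthen the conclusion. If $\ZF$ is consistent, there is a model of $\ZF+\DC$ in which every preorder has a prelinearization, yet $\RR/\QQ$ cannot be linearly ordered, every ultrafilter on every set is principal, and choice for pairs fails. Given an inaccessible cardinal, such a model can be taken to extend Solovay's model without adding sets of ordinals.
\end{abstract}

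\section{Introduction}

Szpilrajn's theorem \cite{Sz}, that every partial order has a linear extension, accomplishes two things. It compares all elements consistently with a given order, and it does so without creating ties. A \emph{prelinearization} is asked to do only the first. This is the natural demand in social choice theory, where indifference is allowed. We show that, as a choice principle, it is much weaker than Szpilrajn's theorem.

Fatalini and Serafin \cite{FS} call a Borel preorder \emph{funicular} if an inequality between points of mutually generic extensions always passes through a point of the ground model. They prove, without large cardinals, that each such preorder has a prelinearization in some model of $\ZF+\DC$ with no nonprincipal ultrafilter on $\omega$; economic applications appear in \cite{FS2}. They ask \cite[Question~1]{FS} which analytic preorders are such that a prelinearization yields a nonprincipal ultrafilter on $\omega$, or a Hamel basis, or a set of ordinals outside Solovay's model.

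Other work concerns stronger principles. Felgner and Truss \cite{FT} showed that Szpilrajn's theorem does not imply the Boolean prime ideal theorem $\mathsf{BPI}$. Kowalczyk and Zapletal \cite{KZ} obtained a large fragment of $\mathsf{BPI}$ with $\DC$ and no Vitali set, and Zapletal \cite{Za} then obtained all of $\mathsf{BPI}$, which settles the part of the question about Hamel bases. In all these models the classes of the eventual equality relation $E_0$ on $2^\omega$ can be linearly ordered. Such an order is a consequence of Szpilrajn's theorem, of a nonprincipal ultrafilter on $\omega$, and of a Hamel basis. Our main result is that prelinearizations do not provide even this.

\begin{thm}\label{main}
Let $\kappa$ be a regular uncountable cardinal of $L$. Some ccc extension of $L$ has an inner model $N$ of $\ZF+\DC+\AC_\kappa$ in which:
\begin{enumerate}
\item every preorder has a prelinearization;
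\item neither $2^\omega/E_0$ nor $\RR/\QQ$ can be linearly ordered, so there is no Vitali set and no Hamel basis;
\item every ultrafilter on every set is principal;
\item some family of two-element sets has no choice function.
\end{enumerate}
\end{thm}

Here $\AC_\kappa$ is choice for families indexed by $\kappa$. A variant of the construction deals with the last part of the question.

\begin{thm}\label{solovay}
Suppose that $L$ has an inaccessible cardinal. Some generic extension of $L$ has an inner model $N$ of $\ZF+\DC$ and of statements \textup{(1)--(4)} such that $L(\RR)^N$ is a Solovay model and contains every set of ordinals in $N$.
\end{thm}

Thus no preorder has any of the three effects asked about. Statement~(2) is sharp in the following sense: a prelinearization of one particular funicular order already yields a \emph{tournament} on the $E_0$-classes (Proposition~\ref{tournament}), so it is transitivity that cannot be had. Theorem~\ref{main} also shows that an implication mentioned in \cite[Section~2.1]{FS}, from a prelinearization of inclusion on sets of reals to a linear order of the $E_0$-classes, should be read as concerning prelinearizations without new ties.

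Here is the main difficulty. Almost every $E_0$-class carries a natural order of type $\ZZ$. A prelinearization that stacks these orders one above another linearly orders the classes. We must therefore interleave different classes, and do so for \emph{every} order that can be defined on them. Section~\ref{sec:class} shows that for Matet-generic classes a single interleaving is enough. Section~\ref{sec:model} builds a model with many interleaved families of such classes and proves (2)--(4). Section~\ref{sec:prelin} proves (1), by showing that every order in the model can be made funicular in a suitable sense. Section~\ref{sec:solovay} proves Theorem~\ref{solovay}.

\section{Preliminaries}

We follow \cite{Je} for forcing and ordinal definability; $q\le p$ means that $q$ is stronger than $p$.

\subsection{Order relations}

\begin{dfn}[\cite{FS}]
Let $\sqsubseteq$ be a preorder with strict part $\sqsubset$. A \emph{prelinearization} of $\sqsubseteq$ is a total preorder $\preceq$ on the same set such that ${\sqsubseteq}\subseteq{\preceq}$ and ${\sqsubset}\subseteq{\prec}$. It is \emph{classwise} if $\sqsubseteq$ and $\preceq$ induce the same equivalence relation.
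\end{dfn}

For an ordinal $\lambda$ we order $\pow(\lambda)$ by putting $X<Y$ when $\min(X\mathbin{\triangle}Y)\in Y$. This is a linear order extending $\subsetneq$. The group $\ZZ$ acts on a set of the form $\eta\times\ZZ$ by $(\xi,k)+n=(\xi,k+n)$.

\begin{lemma}[$\ZFC$]\label{invariant}
Every translation-invariant strict partial order on $\eta\times\ZZ$ extends to a translation-invariant strict linear order.
\end{lemma}

\begin{proof}
Let $<$ be a maximal invariant strict partial order extending the given one, and suppose that $y\ne z$ are incomparable. Adding all the pairs $(y+n,z+n)$ creates a cycle. Hence some nonempty finite sequence from $I=\{n:z\le y+n\}$ sums to zero. As $0\notin I$, the set $I$ has members of both signs. So does $\{n:y\le z+n\}$, by symmetry. Therefore $y\le y+a$ and $y\le y-b$ for some $a,b>0$. This gives $y\le y+ab\le y$, a contradiction.
\end{proof}

\subsection{The Vitali quotient}

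Binary expansion identifies $2^\omega$ with the group $\ZZ_2$ of $2$-adic integers. The order $<_\lex$ on $\ZZ_2$ compares the least significant digit at which two numbers differ. The cosets of $\ZZ$ are the $E_0$-classes, except that $\ZZ$ itself consists of two classes. We may therefore work with $\ZZ_2/\ZZ$ in place of $2^\omega/E_0$. The next lemma is well known.

\begin{lemma}[$\ZF$]\label{folklore}
If there is a linear order on $\RR/\QQ$, a Vitali set, a Hamel basis, or a nonprincipal ultrafilter on $\omega$, then $2^\omega/E_0$ can be linearly ordered.
\end{lemma}

\begin{proof}
A Hamel basis gives a complement of $\QQ$ in $\RR$, which is a Vitali set, and a Vitali set orders $\RR/\QQ$. A sum $\sum_n\varepsilon_n/(n+2)!$ with $\varepsilon_n\in\{-1,0,1\}$ is rational only when almost all $\varepsilon_n$ vanish, so $x\mapsto\sum_nx(n)/(n+2)!$ induces an injection of $2^\omega/E_0$ into $\RR/\QQ$. Given a nonprincipal ultrafilter $U$ on $\omega$, compare the classes of inequivalent $x,y$ by comparing the integers $x\bmod 2^k$ and $y\bmod2^k$ for $U$-most $k$.
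\end{proof}

Put $y\sqsubseteq_0z$ when $y,z\in\ZZ_2$ and $z-y\in\omega$. This is essentially the order studied by Kanovei \cite{Ka}. It is funicular, since comparable points lie in the same models. A \emph{tournament} on a set is a choice of direction for each of its two-element subsets.

\begin{prop}[$\ZF$]\label{tournament}
If $\sqsubseteq_0$ has a prelinearization $\preceq$, then there is a tournament on $\ZZ_2/\ZZ$.
\end{prop}

\begin{proof}
Let $C\ne\ZZ$ be a coset. Then $C\ne-C$, and we choose one of the two. The set $U(C)=\{y\in C:-y\prec y\}$ is a final segment of $C$, disjoint from the initial segment $-U(-C)$. If $U(C)$ and $U(-C)$ were both empty, any $y\in C$ would satisfy $y\prec y+1\preceq-y-1\prec-y\preceq y$. If just one is nonempty, choose the corresponding coset. If both are nonempty, both have least elements, and we choose by comparing these in $<_\lex$. Now direct $\{C,C'\}$ from $C$ to $C'$ when $C'-C$ is chosen.
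\end{proof}

\subsection{Matet forcing}

For $a,b\in\omega$ write $a\ll b$ if, for some $k$, $a<2^k$ and $2^k$ divides $b$. A \emph{block sequence} is a sequence $\vec d=(d_0\ll d_1\ll\cdots)$ of positive integers, and $\FS$ is the set of sums of finitely many distinct $d_i$, including $0$. An ultrafilter $u$ on the positive integers is \emph{stable ordered-union} if it has a base of sets $\FS\setminus\{0\}$ and, for each $n$ and each finite colouring of the tuples $a_1\ll\dots\ll a_n$, it contains a set all of whose tuples have one colour. By Blass \cite[Theorem~4.2]{Bl87} this is equivalent to the usual definition, once finite sets are identified with binary numerals.

\begin{thm}[$\ZFC$; Eisworth \cite{Ei}]\label{eisworth}
If the real line is not a union of fewer than $2^{\aleph_0}$ meagre sets, then there is a stable ordered-union ultrafilter.
\end{thm}

Fix such a $u$, regarded as an ultrafilter on $\ZZ$. A residue class containing $\FS\setminus\{0\}$ is the class of $0$, so $2^k\ZZ\in u$ for every $k$. Call $O\subseteq\ZZ$ \emph{open} if $O-m\in u$ for all $m\in O$. This is the translation-invariant topology attached to an idempotent ultrafilter (see \cite{HS}). Residue classes modulo $2^k$ are open, and so is $m+\FS$ when $\FS\in u$. Nonempty open sets are unbounded above.

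Let $\bQ_u$ be the poset of nonempty open sets under inclusion. It is a presentation of Matet forcing relative to $u$, as in \cite{Ei}. Conditions are compatible exactly when they intersect, so $\bQ_u$ is $\sigma$-centred and the translates of any condition are predense. Thus a generic filter $g$ contains a translate of every condition. It is an ultrafilter on the ground-model clopen sets, and each translate $g+n$ is again generic. It determines the $c_g\in\ZZ_2$ whose residue classes belong to $g$. Since conditions are infinite, a density argument shows that $c_g-c_{g'}\notin\ZZ$ for mutually generic $g,g'$.

For $X\subseteq\ZZ$ let $X^\sharp=\{m:X-m\in u\}$.

\begin{lemma}\label{sharp}
Every set $X^\sharp$ is clopen. If $O$ is open and $g$ is generic, then $O\in g$ if and only if $O^\sharp\in g$.
\end{lemma}

\begin{proof}
Given $m\in X^\sharp$, take $\FS\in u$ with $m+(\FS\setminus\{0\})\subseteq X$. For $a\in\FS$, the set $X-(m+a)$ contains all positive $w\in\FS$ with $a\ll w$. Hence $m+\FS\subseteq X^\sharp$, and $X^\sharp$ is open. Its complement is $(\ZZ\setminus X)^\sharp$. If $O$ is open then $O\subseteq O^\sharp$. Every condition $b\subseteq O^\sharp$ meets $O$, because $b-m$ and $O-m$ are both in $u$ for $m\in b$.
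\end{proof}

\section{Orders on a generic class}\label{sec:class}

In this section $M$ is an inner model of $\ZFC$ with a fixed definable wellorder, and $u$ is a stable ordered-union ultrafilter of $M$. Open sets and $\bQ_u$ are computed in $M$. We begin with a canonization lemma, in the spirit of Conley's results for $E_0$ \cite{Co}.

\begin{lemma}\label{canon}
Work in $M$. Let $\lhd$ be a strict linear order on $\ZZ$ such that $\{w:a+w\lhd a'+w\}$ is clopen for all $a,a'$. Then there are densely many $b\in\bQ_u$ on which $\lhd$ agrees with $<$, with $<_\lex$, or with the reverse of one of them.
\end{lemma}

\begin{proof}
Fix a condition $b_0$ and a positive $m\in b_0$. Write $a\prec a'$ for $m+a\lhd m+a'$. Choose $\FS\in u$ with $m\ll d_0$ and $m+\FS\subseteq b_0$, such that for members of $\FS$:
\begin{enumerate}[(i)]
\item if $a,a'\ll w$, then $a\prec a'$ is equivalent to $a+w\prec a'+w$;
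\item the truth value of $a\prec a+w$ is the same for all positive $a\ll w$;
\item the truth value of $a+w\prec a+w'$ is the same for all positive $a\ll w\ll w'$.
\end{enumerate}
Items (ii) and (iii) are instances of the partition property. For (i), colour $c\ll w$ by whether the equivalence holds for all $a,a'\in[0,c]$. For fixed $c$ it holds for $u$-most $w$, by the hypothesis on $\lhd$. So it holds throughout any homogeneous set in $u$.

Reversing $\lhd$ if necessary, assume that the statement in (ii) is true. Let $B=d_0+\langle d_1,d_2,\dots\rangle$. We show that the condition $m+B$ works. Translation by $m$ preserves both $<$ and $<_\lex$ on $B$, so it suffices to describe $\prec$ on $B$.

Suppose that the statement in (iii) is true, and let $a<a'$ be in $B$. Let $d_j$ be the last block used in just one of them. Then $a=c+z$ and $a'=c'+d_j+z$, where $c,c'\in B$ and $c,c'\ll d_j\ll z$. We have $c\prec d_0+d_j$, by (ii) if $c=d_0$ and by (iii) otherwise. Also $d_0+d_j\preceq c'+d_j$ by (ii) and (i). Adding $z$ and using (i) gives $a\prec a'$.

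Suppose that the statement in (iii) is false, and let $a<_\lex a'$ be in $B$. Let $d_j$ be the first block used in just one of them. Then $a=c+z$ and $a'=c+d_j+z'$ with $0<c\ll d_j\ll z,z'$. We have $c+z\prec c+d_j$, by (ii) if $z=0$ and by (iii) otherwise. Also $c+d_j\preceq a'$ by (ii). Again $a\prec a'$.
\end{proof}

\begin{dfn}
Let $R\in M$ be a binary relation on $\eta\times\ZZ$, where $\eta$ is an ordinal. Put
\[ [yRz]=\{m\in\ZZ:(y-m)\mathrel R(z-m)\}. \]
We call $R$ \emph{continuous} if all these sets are clopen. In that case, for a filter $g$ generic over $M$, define $y\mathrel{R_g}z$ by $[yRz]\in g$.
\end{dfn}

Note that $y\mathrel{R_g}z$ is equivalent to $(y+n)\mathrel{R_{g+n}}(z+n)$. If $R$ is a strict partial or linear order, then so is $R_g$, because $g$ is an ultrafilter on the clopen sets. Conversely, if $R_g$ is a strict partial order, then so is $R$. Indeed, a failure of irreflexivity or transitivity for $R$ gives a nonempty clopen set, some translate of that set lies in $g$, and $R_g$ fails at the translated points.

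A \emph{frame} is a set $F$ with a free transitive action of $\ZZ$, ordered so that $f<f+1$. Let $F^*$ be the reverse order. For an ordinal $\lambda$, let
\[ \Lambda_\lambda(F)=\pow(\lambda)\times(F+F^*+\{\infty\})\times\pow(\lambda), \]
ordered lexicographically. The group $\ZZ$ acts on the middle coordinate, fixing $\infty$. In the next proposition it is essential that the target does not depend on $g$.

\begin{prop}\label{class}
Let $R\in M$ be a continuous strict partial order on $\eta\times\ZZ$. From $R$, $u$ and the wellorder of $M$ one can define an ordinal $\lambda$ and an assignment, to each $g$ generic over $M$, of a strictly increasing map
\[ h_g\colon(\eta\times\ZZ,R_g)\to\Lambda_\lambda(\ZZ), \]
such that $h_{g+n}(y+n)=h_g(y)+n$.
\end{prop}

\begin{proof}
Let $R'$ be the least strict linear extension of $R$ in $M$, and put $y\mathrel Sz$ when $[yR'z]\in u$. As an ultralimit of strict linear orders, $S$ is a strict linear order. It is continuous, because $[ySz]=[yR'z]^\sharp$. It extends $R$, because an open set containing $0$ belongs to $u$. So $S_g$, which we denote by $\prec$, is a linear extension of $R_g$.

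For $\xi<\eta$ define $a\lhd_\xi a'$ by $(\xi,-a)\mathrel S(\xi,-a')$. This order satisfies the hypothesis of Lemma~\ref{canon}. Call $(\xi,b)$ \emph{monotone} if $\lhd_\xi$ agrees on $b$ with $<$ or its reverse, \emph{lexicographic} if it agrees with $<_\lex$ or its reverse, and \emph{good} in either case. For any $\xi<\eta$ and $b\in\bQ_u$ let
\[ Y_{\xi,b}=\{(\xi,n):b+n\in g\}. \]
By Lemma~\ref{canon} and the genericity of $g-n$, the sets $Y_{\xi,b}$ with $(\xi,b)$ good cover $\eta\times\ZZ$.

Suppose that $(\xi,n),(\xi,n')\in Y_{\xi,b}$. Then $(b+n)\cap(b+n')\in g$. For $m$ in this set, $m-n$ and $m-n'$ lie in $b$, and
\[ m\in[(\xi,n)S(\xi,n')]\iff m-n\lhd_\xi m-n'. \]
Hence if $(\xi,b)$ is monotone, $\prec$ orders $Y_{\xi,b}$ by increasing or by decreasing $n$. If $(\xi,b)$ is lexicographic, $\prec$ orders $Y_{\xi,b}$ according to the lexicographic order of the numbers $c_g-n$, or its reverse.

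Let $\cut(y)$ consist of the triples $(0,\xi,b)$ such that some member of $Y_{\xi,b}$ is $\preceq y$, and the triples $(1,\xi,b)$ such that every member of $Y_{\xi,b}$ is $\prec y$. Then $y\preceq z$ implies $\cut(y)\subseteq\cut(z)$. If $(\xi,b)$ is lexicographic, then $\cut$ is injective on $Y_{\xi,b}$. To see this, let $(\xi,n)\prec(\xi,n')$ be in that set, take $k$ with $n\not\equiv n'\pmod{2^k}$, and let
\[ b'=\{a\in b:a\equiv c_g-n'\pmod{2^k}\}. \]
The set $Y_{\xi,b'}$ contains $(\xi,n')$ and lies entirely above $(\xi,n)$, so $(0,\xi,b')$ distinguishes the two points.

For $n\in\ZZ$ let $\code_n(y)=\{(\zeta,k):(\zeta,n+k)\preceq y\}$, which is strictly increasing in $y$. Using the wellorder of $M$, regard all values of $\cut$ and $\code_n$ as subsets of one ordinal $\lambda$.

Let $J$ be a fibre of $\cut$; it is convex. Let $(\xi,b)$ be the least good pair such that $Y=Y_{\xi,b}$ meets $J$. We define $h_g$ on $J$ by cases.

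\emph{Case 1: $Y\cap J$ has an endpoint.} Let $(\xi,n)$ be its least element if there is one, and its greatest element otherwise. Put
\[ h_g(y)=(\cut(y),\infty,\code_n(y)). \]

\emph{Case 2: $Y\cap J$ has no endpoint.} Then it is not a singleton, so $(\xi,b)$ is monotone. Since $Y\cap J$ is convex in $Y$, it follows that $Y\subseteq J$ and that $Y$ has order type $\ZZ$. Each $y\in J$ has the same value of $\cut$ as the members of $Y$, so it lies between two of them. Let $(\xi,n_y)$ be the greatest member of $Y$ that is $\preceq y$, and put
\[ h_g(y)=(\cut(y),n_y,\code_{n_y}(y)). \]
Here $n_y$ is taken in $\ZZ$ if $Y$ is ordered by increasing $n$, and in $\ZZ^*$ otherwise.

The map $h_g$ is strictly increasing on each fibre, and its first coordinate orders the fibres correctly. Replacing $g$ by $g+n$ translates $\prec$ and all the sets $Y_{\xi,b}$ by $n$, which gives the required identity.
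\end{proof}

\section{The model}\label{sec:model}

We add families of Matet-generic reals, each family being known only up to a common integer translation. To secure $\DC$ we repeat this while adding generic enumerations of the earlier stages. That device is due to Pincus \cite{Pi}; see also Holy and Schilhan \cite{HoS}.

\subsection{The forcing}

Work in $L$, and let $\theta=\kappa^+$. The \emph{nodes} of level $\alpha<\theta$ are the \emph{roots} $(\alpha,i)$ and the \emph{leaves} $(\alpha,i,k)$, for $i,k\in\omega$. Put $\rho(\alpha,i,k)=\rho(\alpha,i)=(\alpha,i)$. A set of nodes is \emph{closed} if it is closed under $\rho$. Two distinct nodes are \emph{siblings} if they are roots of the same level or leaves with the same root.

A \emph{point} over the node $v$ is a pair $(v,n)$ with $n\in\ZZ$. Let $D_\alpha$ be the countable set of points of level $\alpha$. The points over a root $r$ form a frame $F_r$. Let $\Gamma$ be the group of permutations of the points that have the form
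\[ \gamma(v,n)=(\gamma v,\,n+\gamma_{\rho(v)}), \]
where $v\mapsto\gamma v$ is a permutation of the nodes that preserves levels and commutes with $\rho$, and the \emph{shifts} $\gamma_r$ are integers.

Let $\bE_\alpha$ consist of the finite partial functions $a$ on $\alpha\times\omega$ with $a(\beta,j)\in D_\beta$, and let $\bC_\alpha$ consist of the finite partial functions from $\kappa$ to $2$. Both are ordered by extension. The group $\Gamma$ acts on $\bE_\alpha$ by composition and on $\bC_\alpha$ trivially.

We define posets $\bP_\alpha$ with actions of $\Gamma$ by recursion on $\alpha\le\theta$. Given $\bP_\beta$, put
\[ \bS_\beta=\bP_\beta\times\bE_\beta\times\bC_\beta. \]
Let $\bB_\beta$ be the complete subalgebra of $\Gamma$-fixed elements in the Boolean completion of $\bS_\beta$. Choose a $\bB_\beta$-name $\dot u_\beta$ for a stable ordered-union ultrafilter of the $\bB_\beta$-extension; we check below that there is one.

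A condition $p\in\bP_\alpha$ is a finite function. Its domain consists of a closed set of nodes of levels below $\alpha$, together with some ordered pairs of siblings from that set. Its values are as follows:
\begin{itemize}
\item for a root $r$ of level $\beta$, $p(r)\in\bE_\beta\times\bC_\beta$;
\item for a leaf $v$ of level $\beta$, $p(v)$ is a $\bB_\beta$-name for a member of $\bQ_{\dot u_\beta}$, given as a function from $\ZZ$ to $\bB_\beta$;
\item for a pair of siblings, $p(v,w)$ is an integer, called a \emph{label}.
\end{itemize}
We put $q\le p$ if $\dom p\subseteq\dom q$ and, on $\dom p$, the labels agree, $q(r)\le p(r)$ for each root $r$, and
\[ (q\restriction\beta,q(\rho(v)))\Vdash_{\bS_\beta}q(v)\subseteq p(v) \]
for each leaf $v$ of level $\beta$. The action is given by
\begin{gather*}
(\gamma p)(\gamma r)=\gamma(p(r)),\qquad(\gamma p)(\gamma v)=p(v)+\gamma_{\rho(v)},\\
(\gamma p)(\gamma v,\gamma w)=p(v,w)+\gamma_{\rho(v)}.
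\end{gather*}
It preserves the order because $\Gamma$ fixes every $\bB_\beta$-name.

The poset $\bP=\bP_\theta$ is dense in a finite support iteration. Each stage first forces with the root coordinates, and then with the finite support product of the leaf coordinates and labels. The first part is a finite support product of countable posets, and the second is $\sigma$-centred. By induction, and since $\kappa^{\aleph_0}=\kappa$, each $\bS_\beta$ is ccc and has size $\kappa$. Also $\bP$ is ccc.

To see that $\dot u_\beta$ exists, let $(G_\beta,a,t)$ be $\bS_\beta$-generic, and let $M$ be the resulting $\bB_\beta$-extension. Then $t\in M$, and $2^{\aleph_0}\le\kappa$ in $M$. Any fewer than $\kappa$ meagre Borel sets coded in $M$ are coded in $L[G_\beta,a,t\restriction\delta]$ for some $\delta<\kappa$. The real $t\restriction[\delta,\delta+\omega)$ lies in $M$ and avoids them. So Theorem~\ref{eisworth} applies in $M$.

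Fix a $\bP$-generic filter $G$ over $L$, and let $G_\alpha=G\cap\bP_\alpha$. We obtain the following objects.
\begin{itemize}
\item For a root $r$ of level $\alpha$, a surjection $a_r\colon\alpha\times\omega\to\bigcup_{\beta<\alpha}D_\beta$ and a $\bC_\alpha$-generic function $t_r$. The triple $(G_\alpha,a_r,t_r)$ induces a $\bB_\alpha$-generic filter $H_r$. Let $M_r=L[H_r]$, with its canonical wellorder, and let $u_r\in M_r$ be the value of $\dot u_\alpha$.
\item For a leaf $v$ with root $r$, a filter $g_v$ that is $\bQ_{u_r}$-generic over $M_r$, and its real $c_v\in\ZZ_2$.
\item For siblings $v,w$, the point $\ell(v,w)=(\rho(v),n)\in F_{\rho(v)}$, where $n$ is the generic label of $(v,w)$.
\end{itemize}
Sibling roots have different functions $t_r$, and the reals $c_v$ of sibling leaves lie in different cosets of $\ZZ$. In particular $\gamma G\ne G$ unless $\gamma$ is the identity.

\subsection{Definability}

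Let $\cO=\{\gamma G:\gamma\in\Gamma\}$. The \emph{code} of a point $f$ is
\[ \widehat f=\{(\gamma G,\gamma f):\gamma\in\Gamma\}. \]
Distinct points have distinct codes, and the set of codes is ordinal definable from $\cO$. Whenever we discuss definability, a point stands for its code and a node stands for the set of codes of the points over it.

\begin{dfn}
Let $s$ be a finite sequence of points. A set is \emph{$s$-definable} if it is definable in $L[G]$ from $\cO$, ordinals and the entries of $s$. It is \emph{definable} if this holds with $s$ empty. The model $N$ consists of the sets $X$ such that each member of the transitive closure of $\{X\}$ is $s$-definable for some $s$.
\end{dfn}

As usual, $N$ is an inner model of $\ZF$, and the $s$-definable sets have a wellorder that is defined uniformly from $s$. All formulas below may have $\cO$ and ordinals as parameters. An automorphism $\gamma$ fixes the canonical name for $\cO$ and takes the name for $\widehat f$ to the name for $\widehat{\gamma f}$. Hence
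\begin{equation}\label{symmetry}
p\Vdash\varphi(s)\quad\Longrightarrow\quad\gamma p\Vdash\varphi(\gamma s).
\end{equation}

In the other direction, suppose that $\psi(G,s,z)$ is equivalent to $\psi(\gamma G,\gamma s,z)$ for all $\gamma$, $s$ and $z$, where $s$ now ranges over sequences of uncoded points. Then $\psi(G,\cdot,\cdot)$ induces a definable relation on codes, since it can be evaluated at any member of $\cO$. We refer to this as \emph{invariance}. By invariance, the levels, the partition of points into nodes, and the maps $(v,n)\mapsto(v,n+1)$ and $(v,n)\mapsto(\rho(v),n)$ are definable. So are the maps
\[ r\mapsto(a_r,t_r,H_r),\qquad(v,w)\mapsto\ell(v,w),\qquad(v,n)\mapsto(g_v-n,\ c_v-n). \]
Two consequences will be used often. The roots are definably linearly ordered, by level and then lexicographically by $t_r$. Also, $a_r$ wellorders the points below the level of $r$, and makes each of them definable from $r$.

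For a finite closed set $e$ of nodes of level $\alpha$, let $\bP_{\alpha,e}$ consist of the conditions in $\bP_{\alpha+1}$ whose nodes of level $\alpha$ lie in $e$. Every $p\in\bP$ has a restriction $p\restriction(\alpha,e)\in\bP_{\alpha,e}$.

\begin{lemma}\label{support}
Suppose that each entry of $s$ has level below $\alpha$ or lies over a node of $e$. If $p\Vdash\varphi(s)$, then $p\restriction(\alpha,e)\Vdash\varphi(s)$. In particular, a true statement that mentions no points is forced by every condition.
\end{lemma}

\begin{proof}
Let $q\le p\restriction(\alpha,e)$. Choose $\gamma$, with all shifts zero, that fixes $e$ and the levels below $\alpha$ pointwise and moves all other nodes of $\dom p$ out of $\dom q$. The coordinates shared by $\gamma p$ and $q$ are those of $p\restriction(\alpha,e)$, and there $\gamma p$ agrees with $p$. Adding the remaining coordinates of $\gamma p$ to $q$ gives a common extension. It forces $\varphi(s)$ by \eqref{symmetry}.
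\end{proof}

\begin{lemma}\label{reading}
Let $r$ be a root, $\varphi$ a formula and $\eta$ an ordinal.
\begin{enumerate}[(a)]
\item The set $\{\zeta<\eta:\varphi(\zeta,(r,n))\}$ belongs to $M_r$ and does not depend on $n$.
\item There is a sequence $\langle O_\zeta:\zeta<\eta\rangle\in M_r$ of clopen sets such that
\[ \varphi(\zeta,(v,n))\iff O_\zeta+n\in g_v \]
for all $\zeta<\eta$, all leaves $v$ with root $r$, and all $n\in\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ be the level of $r$, and identify $\bP_{\alpha,\{r\}}$ with $\bS_\alpha$. The action of any member of $\Gamma$ on $\bS_\alpha$ is also induced by one that is the identity on level $\alpha$.

(a) By this remark and \eqref{symmetry}, the set of conditions in $\bS_\alpha$ that force $\varphi(\zeta,(r,n))$ is $\Gamma$-invariant. So its supremum lies in $\bB_\alpha$. It does not depend on $n$, because a shift at $r$ acts trivially on $\bP_{\alpha,\{r\}}$. By Lemma~\ref{support}, $\varphi(\zeta,(r,n))$ holds exactly when this supremum is in $H_r$.

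(b) For a possible leaf value $\dot b$, let $k(\zeta,\dot b)$ be the supremum of the conditions in $\bS_\alpha$ that force $\varphi(\zeta,(v,n))$ when supplemented by the value $\dot b+n$ at $v$. By \eqref{symmetry}, it lies in $\bB_\alpha$ and depends on neither $v$ nor $n$. In $M_r$, let $A_\zeta$ be the set of values of the names $\dot b$ with $k(\zeta,\dot b)\in H_r$. By Lemma~\ref{support}, $\varphi(\zeta,(v,n))$ holds exactly when $g_v-n$ meets $A_\zeta$. By genericity this is equivalent to $\bigcup A_\zeta\in g_v-n$. Take $O_\zeta=(\bigcup A_\zeta)^\sharp$ and apply Lemma~\ref{sharp}.
\end{proof}

\subsection{Choice principles in the model}

Let $N_\alpha$ be the class of members of $N$ that are definable from points of levels below $\alpha$. For $X\in N$, the set $X\cap N_\alpha$ belongs to $N$. It can be wellordered in $N$, using $a_r$ for a root $r$ of level $\alpha$. Since $\theta$ is regular in $L[G]$, any fewer than $\theta$ members of $N$ lie in a single $N_\alpha$.

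\begin{prop}\label{dc}
$N$ satisfies $\DC$ and $\AC_\mu$ for every $\mu<\theta$.
\end{prop}

\begin{proof}
Given a $\mu$-sequence of nonempty sets in $N$, take $\alpha$ such that each of them meets $N_\alpha$, and choose least elements. For $\DC$, let $R\in N$ be a relation on a nonempty set $X\in N$ such that every element has an $R$-successor. In $L[G]$ there is an infinite $R$-sequence, and it lies in some $X\cap N_\alpha$. So the tree of finite $R$-sequences from $X\cap N_\alpha$ has no rank function in $N$. As this tree is wellorderable in $N$, it has an infinite branch there.
\end{proof}

\begin{prop}\label{noorder}
In $N$ there is no linear order on $\ZZ_2/\ZZ$.
\end{prop}

\begin{proof}
Suppose that $\prec$ is an $s$-definable strict linear order on $(\ZZ_2/\ZZ)^N$. Let $r$ be a root whose level $\alpha$ is above all entries of $s$. Choose leaves $v,w$ with root $r$ such that $c_v+\ZZ\prec c_w+\ZZ$. By Lemma~\ref{support}, some $p\in G\cap\bP_{\alpha,\{r,v,w\}}$ forces both this inequality and that the definition of $\prec$ gives a strict linear order. We may assume $v,w\in\dom p$. Let $b,b'\in M_r$ be the values of $p(v),p(w)$.

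Both $b$ and $b'$ are unbounded above, so $b'-b$ contains integers $k>0$ and $-l<0$. Put $m=2k+2l$. Taking $2l$ steps of size $k$ and $2k$ steps of size $-l$, we get integers $n_j$, indexed by $j\in\ZZ/m\ZZ$, with $n_j-n_{j-1}\in b'-b$. Thus
\begin{equation}\label{meet}
(b+n_j)\cap(b'+n_{j-1})\ne\emptyset\quad\text{for all }j.
\end{equation}
Strengthen $p\restriction(\alpha,\{r\})$ so that it forces \eqref{meet}.

Choose distinct leaves $v_j$ with root $r$. Let $\gamma_j\in\Gamma$ be the identity below level $\alpha$, fix the node $r$ with shift $n_j$, and send $v,w$ to $v_j,v_{j+1}$. The conditions $\gamma_jp$ agree below level $\alpha$ and at $r$. Their labels of level $\alpha$ are on different pairs, since $m\ge3$. The leaf $v_j$ receives the two values $p(v)+n_j$ and $p(w)+n_{j-1}$, which are forced to be compatible. So the $\gamma_jp$ have a common extension. By \eqref{symmetry} it forces $c_{v_j}+\ZZ\prec c_{v_{j+1}}+\ZZ$ for all $j\in\ZZ/m\ZZ$, a contradiction.
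\end{proof}

The reduction to ordinals in the next proof follows Blass \cite{Bl77}.

\begin{prop}\label{nouf}
In $N$ every ultrafilter is principal, and some family of pairs has no choice function.
\end{prop}

\begin{proof}
Suppose that $U\in N$ is a nonprincipal ultrafilter on $X$. Consider its image under $x\mapsto\min\{\alpha:x\in N_\alpha\}$. Either the image is nonprincipal, or $U$ contains a wellorderable set. So in $N$ there is a least ordinal $\mu$ carrying a nonprincipal ultrafilter $U'$. By minimality $U'$ is $\mu$-complete. By Lemma~\ref{folklore} and Proposition~\ref{noorder}, $\mu$ is uncountable. Hence $\mu$ is measurable in $L[U']$, and $0^\#$ exists. This is impossible in a set-generic extension of $L$.

For a root $r$, let $X_{r,n}=\{c_v-n:v\text{ is a leaf with root }r\}$. These sets are distinct for different $n$, and $X_{r,n}$ is defined uniformly from the point $(r,n)$. So the family of all pairs
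\[ \bigl\{\{X_{r,n}:n\text{ even}\},\ \{X_{r,n}:n\text{ odd}\}\bigr\} \]
is definable and belongs to $N$. A choice function in $N$ would be definable from some root $r$. The statement that $X_{r,n}$ lies in the chosen member of its pair would then hold for just one parity of $n$, contrary to Lemma~\ref{reading}(a).
\end{proof}

\section{Prelinearizing all preorders}\label{sec:prelin}

We shall order definitions of sets first, and the sets themselves afterwards.

\begin{dfn}
A \emph{term} is a pair $x=(\xi,s)$, where $\xi$ is an ordinal, called the \emph{tag}, and $s$ is a finite sequence of points. We put $\gamma x=(\xi,\gamma s)$. The \emph{level} of $x$ is the largest level $\alpha$ of an entry of $s$. Its \emph{support} is the least closed set $e$ containing the nodes of the entries of level $\alpha$. Its \emph{rank} is $(\alpha,|e|)$. If $s$ is empty, the support is $\emptyset$ and the rank is $(0,0)$. Ranks are wellordered lexicographically.

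A \emph{term order} is a definable strict partial order on a definable set of terms. It is \emph{funicular over supports} if, whenever $x<y$ have equal ranks and different supports, there is $z$ of smaller rank with $x<z<y$.
\end{dfn}

The last notion is the analogue for our model of the funicularity of \cite{FS}.

\subsection{Funicular extensions}

We supply missing interpolants by adjoining new elements, as Kowalczyk and Zapletal \cite{KZ} do for $K_\sigma$ theories. The work lies in showing that no cycle appears. We unwind a supposed cycle into a longer one whose parts can be amalgamated freely, an idea related to the finite covers of Hodkinson and Otto \cite{HO}.

\begin{lemma}\label{step}
Let $(T,<)$ be a term order and let $\alpha<\theta$. There is a term order $(T',<')$, with $T\subseteq T'$ and ${<}\subseteq{<'}$, that has the following property. If $x<y$ in $T$ have level $\alpha$, equal ranks and different supports, then $x<'z<'y$ for some $z\in T'$ of smaller rank.
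\end{lemma}

\begin{proof}
Fix a definition of $(T,<)$, and let $\eta$ exceed all tags in $T$. By Lemma~\ref{support}, the definition is forced to give a strict partial order on terms with tags below $\eta$.

\textbf{Step I: the new terms.} In $L$, call $\pi=(p,x,y)$ a \emph{pattern} if $x,y$ are terms of level $\alpha$ and equal rank, with different supports $e,e'$, and $p\in\bP_{\alpha,e\cup e'}$ forces $x<y$. Assign distinct tags $\xi_\pi\ge\eta$ to the patterns. Let $s_\pi$ list the points $(v,0)$ such that either $v\in e\cap e'$, or $v$ has level below $\alpha$ and occurs in $\pi$. Here $v$ \emph{occurs} in $\pi$ if it is in $\dom p$, or if a point over it appears in $x$, in $y$, or in a root coordinate of $p$.

For every pattern $\pi=(p,x,y)$ and every $\gamma\in\Gamma$ with $\gamma p\in G$, add to $T$ the term $z=(\xi_\pi,\gamma s_\pi)$, with arrows
\[ \gamma x\to z\to\gamma y. \]
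The resulting set $T'$ and the arrows are definable, by invariance. The rank of $z$ is smaller than that of $x$, because $e\cap e'$ is a closed proper subset of $e$. By Lemma~\ref{support}, each pair $x<y$ that needs an interpolant belongs to a pattern whose condition is in $G$. So we may take $<'$ to be the transitive closure of ${<}\cup{\to}$, provided that this relation has no cycle.

\textbf{Step II: describing a cycle.} Suppose that there is one. It passes through a new term, so it has the form
\[ x_j\to z_j\to y_j\le x_{j+1}\qquad(j\in\ZZ/n\ZZ), \]
with $n\ge1$, $x_j,y_j\in T$ and $z_j$ new. Fix $j$, and let $\pi=(p,x,y)$ be the pattern of $z_j$. There are $\gamma,\gamma'$, agreeing on $s_\pi$, with $\gamma p,\gamma'p\in G$, $x_j=\gamma x$ and $y_j=\gamma'y$. Put $p_j=\gamma p$ and $y_j'=\gamma y$. Let $e_j,e_j'$ be the supports of $x_j,y_j'$, and let $e^*_j=e_j\cap e_j'$.

Let $\delta_j\in\Gamma$ agree with $\gamma'\gamma^{-1}$ on level $\alpha$ and be the identity on the other levels. Since $\gamma'\gamma^{-1}$ fixes $\gamma s_\pi$, the map $\delta_j$ fixes every point over $e_j^*$, and
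\[ p_j\Vdash x_j<y_j',\qquad p_j,\delta_jp_j\in G,\qquad\delta_jy_j'=y_j. \]
By Lemma~\ref{support} there is $q\in\bP_{\alpha+1}$ that extends all the $p_j$ and $\delta_jp_j$ and forces all the relations $y_j\le x_{j+1}$. Let $K$ be the set of nodes of level $\alpha$ in $\dom q$. We may assume that it contains each $e_j$, $e_j'$ and $\delta_je_j'$.

\textbf{Step III: unwinding the cycle.} Extend the indexing periodically to $j\in\ZZ/3n\ZZ$. Consider the equivalence relation on $K\times\ZZ/3n\ZZ$ generated by
\[ (v,j-1)\sim(v,j)\qquad\text{for }v\in e_j^*. \]
A class $[v,j]$ has the form $\{v\}\times I$. By periodicity, $I$ is either the whole circle $\ZZ/3n\ZZ$ or an arc of at most $n$ indices. Since each $e_j^*$ is closed, the map $[v,j]\mapsto[\rho(v),j]$ is well defined. We may therefore identify the classes with distinct nodes of level $\alpha$, in such a way that this map is $\rho$.

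Choose $\sigma_j\in\Gamma$, with all shifts zero and equal to the identity off level $\alpha$, such that $\sigma_jv=[v,j]$ for $v\in K$. The conditions $\sigma_jq$ agree on their common coordinates, because the value at $[v,j]$ is $q(v)$ and the value at $([v,j],[w,j])$ is $q(v,w)$. So $q'=\bigcup_j\sigma_jq$ is a condition, and
\begin{equation}\label{weak}
q'\Vdash\sigma_jy_j\le\sigma_jx_{j+1}\quad\text{for all }j.
\end{equation}

Put $A_j=\sigma_{j-1}(e_j\setminus e_j^*)$ and $B_j=\sigma_j\delta_j(e_j'\setminus e_j^*)$. The arc of a node in $A_j$ ends at $j-1$. The arc of a node in $B_j$ begins at $j$, since $\delta_j(e_j'\setminus e_j^*)$ is disjoint from $e_j^*$. Each of these arcs has at most $n$ of the $3n$ indices, so the two are disjoint and are adjacent at only one place. It follows that $A_j\cap B_j=\emptyset$. It also follows that a pair with one node in $A_j$ and the other in $B_j$, which we call a \emph{crossing pair}, is not in $\dom q'$ and determines $j$.

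The maps $\sigma_{j-1}$ and $\sigma_j\delta_j$ agree on the points over $e_j^*$. As $e_j,e_j'$ are closed and $A_j\cap B_j=\emptyset$, there is $\tau_j\in\Gamma$ that agrees with $\sigma_{j-1}$ over $e_j$, agrees with $\sigma_j\delta_j$ over $e_j'$, and is the identity off level $\alpha$. Apart from labels on crossing pairs, each coordinate of $\tau_jp_j$ appears with the same value in $\sigma_{j-1}p_j$ or in $\sigma_j\delta_jp_j$. The condition $q'$ extends both of these. By the previous paragraph, the labels on crossing pairs can be added to $q'$ for all $j$ at once.

The resulting condition extends every $\tau_jp_j$, so it forces
\[ \sigma_{j-1}x_j=\tau_jx_j<\tau_jy_j'=\sigma_jy_j\quad\text{for all }j. \]
With \eqref{weak}, it forces a cycle in $<$. This is a contradiction.
\end{proof}

\begin{cor}\label{funicular}
Every term order is contained in one that is funicular over supports.
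\end{cor}

\begin{proof}
Build an increasing sequence of term orders of length $\theta\cdot\omega$. At stage $\theta\cdot k+\alpha$ apply Lemma~\ref{step} to $\alpha$, choosing the least witness in the wellorder of the definable sets. Take unions at limits. The sequence is definable, and each $\alpha$ is treated cofinally often, so its union is as required.
\end{proof}

\subsection{Terms with the same support}

\begin{lemma}\label{local}
For every term order $(T,<)$ there are a definable linear order $\Lambda$ and a definable map $h\colon T\to\Lambda$ such that $h(x)<h(y)$ whenever $x<y$ have the same support.
\end{lemma}

\begin{proof}
Let $T_e$ be the set of terms in $T$ with support $e$. We define $h$ on $T_e$ uniformly from $e$.

\emph{Case 1: $e$ is empty or contains two siblings.} We first define a wellorder of $T_e$ from $e$. If $e$ is empty, use the tags. Otherwise, for each root $r\in e$, the points $\ell(v,w)$ with $v,w\in e$ and $\rho(v)=r$ form a nonempty finite subset of $F_r$. Let $(r,n_r)$ be the least of them. Order the roots in $e$ by $t_r$, and order the leaves in $e$ with root $r$ lexicographically by $c_v-n_r$. This orders $e$ and selects a point over each of its nodes, so it wellorders the points over $e$. The lower points are wellordered by $a_r$ for the first root $r$ of $e$. We thus get a wellorder of $T_e$.

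Let $h(x)$ be the set of positions, in this wellorder, of the $y\in T_e$ with $y\le x$. For a single sufficiently large $\lambda$, this maps each such $T_e$ strictly increasingly into $\pow(\lambda)$.

In the remaining cases $e$ is $\{r\}$ or $\{r,v\}$, where $r$ is a root and $v$ is a leaf. We embed $T_e$ into $\eta\times F_r$, for a fixed large $\eta$, as follows. Given $(\xi,s)\in T_e$, let $(w,n)$ be the first entry of $s$ over a node of $e$. The second coordinate of the image is $(r,n)$. The first coordinate is an ordinal coding $\xi$ and, in order, a description of each entry of $s$. A lower entry is described by its least $a_r$-preimage. An entry $(w',n')$ with $w'\in e$ is described by $n'-n$ and by whether $w'=r$. This injection is defined uniformly from $e$. Let $<_e$ be the strict partial order on $\eta\times F_r$ that is the image of $<$ on $T_e$.

\emph{Case 2: $e=\{r\}$.} By Lemma~\ref{reading}(a), the set
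\[ \{(\xi,\xi',k):(\xi,f)<_e(\xi',f+k)\} \]
lies in $M_r$ and does not depend on $f\in F_r$. It describes a translation-invariant strict partial order on $\eta\times\ZZ$. Take the least invariant linear extension in $M_r$, which exists by Lemma~\ref{invariant}. Because it is invariant, it induces a linear order $\Lambda^r$ on $\eta\times F_r$ that does not depend on a choice of origin in $F_r$. Let $h$ be the embedding of $T_e$ into $\Lambda^r$.

\emph{Case 3: $e=\{r,v\}$.} By Lemma~\ref{reading}(b), there is a family of clopen sets $O_{\xi,\xi',k}$ in $M_r$ such that, for \emph{all} leaves $v$ with root $r$ and all $n$,
\[ (\xi,(r,n))<_{\{r,v\}}(\xi',(r,n+k))\iff O_{\xi,\xi',k}\in g_v-n. \]
The least such family in $M_r$ is defined from $r$ alone. Define $R\in M_r$ by
\[ (\xi,n)\mathrel R(\xi',n+k)\iff-n\in O_{\xi,\xi',k}. \]
Then $[(\xi,n)R(\xi',n+k)]=O_{\xi,\xi',k}+n$, so $R$ is continuous. If we identify $\ZZ$ with $F_r$ by taking $(r,n)$ as origin, then $<_{\{r,v\}}$ becomes $R_{g_v-n}$. In particular $R$ is a strict partial order.

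Apply Proposition~\ref{class} to $R$ and $M_r$, and let $\lambda_r$ be the resulting ordinal. Under the same identification, $h_{g_v-n}$ becomes a strictly increasing map
\[ (\eta\times F_r,<_{\{r,v\}})\to\Lambda_{\lambda_r}(F_r). \]
By the identity in Proposition~\ref{class}, this map does not depend on $n$. So it is defined from the node $v$. Let $h$ be its composition with the embedding of $T_e$.

In Cases 2 and 3 the target depends only on $r$, and the roots are definably linearly ordered. We may therefore take
\[ \Lambda=\pow(\lambda)+\sum_r\bigl(\Lambda^r+\Lambda_{\lambda_r}(F_r)\bigr).\qedhere \]
\end{proof}

\subsection{Assembling the prelinearization}

\begin{prop}\label{glue}
For every term order $(T,<)$ there is a definable total preorder $\preceq$ on $T$ with ${<}\subseteq{\prec}$.
\end{prop}

\begin{proof}
By Corollary~\ref{funicular} we may assume that $(T,<)$ is funicular over supports. Fix $h$ as in Lemma~\ref{local}. We define $\preceq$ by recursion on rank, never changing earlier comparisons and taking unions at limits.

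Suppose that $\preceq$ has been defined, with ${<}\subseteq{\prec}$, on the set $T_0$ of terms of rank below $\nu$. For $x$ of rank $\nu$ let
\[ I(x)=\{z\in T_0:z\preceq z'<x\text{ for some }z'\in T_0\}. \]
This is an initial segment of $T_0$. Place $x$ strictly above $I(x)$ and strictly below the rest of $T_0$. For $x,y$ of rank $\nu$, put $x\preceq y$ if either $I(x)\subsetneq I(y)$, or $I(x)=I(y)$ and $h(x)\le h(y)$. The result is a total preorder.

We check that it respects $<$. Let $z\in T_0$ and let $x$ have rank $\nu$. If $z<x$, then $z\in I(x)$. If $x<z$, then $z\notin I(x)$, since $z\preceq z'<x<z$ would give $z\preceq z'\prec z$. Finally, let $x<y$ both have rank $\nu$. Then $I(x)\subseteq I(y)$. If their supports are equal, then $h(x)<h(y)$. Otherwise $x<z<y$ for some $z\in T_0$, and $z\in I(y)\setminus I(x)$. In both cases $x\prec y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
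Proposition~\ref{dc} gives $\DC$ and $\AC_\kappa$. Lemma~\ref{folklore} and Propositions~\ref{noorder} and~\ref{nouf} give (2)--(4).

For (1), fix an ordinal $\delta$ and let $X=N\cap V_\delta$. Sending $(\xi,s)$ to the $\xi$th $s$-definable set gives a definable surjection $k$ from a definable set $T$ of terms onto $X$. Put $x<y$ when $k(x)\subsetneq k(y)$, and let $\preceq$ be given by Proposition~\ref{glue}. For $A\in X$ consider the initial segment
\[ J(A)=\{z\in T:z\preceq x\text{ for some }x\text{ with }k(x)=A\}. \]
If $A\subsetneq B$, then every term for $B$ is strictly above every term for $A$, so $J(A)\subsetneq J(B)$. Hence the relation $J(A)\subseteq J(B)$ is a prelinearization of inclusion on $X$. It is a definable subset of $X\times X$, so it belongs to $N$.

Now let $(Y,\sqsubseteq)\in N$ be any preorder. For large $\delta$, the map $y\mapsto\{y':y'\sqsubseteq y\}$ sends $Y$ into $X$, and it takes $\sqsubseteq$ to $\subseteq$ and $\sqsubset$ to $\subsetneq$. Pulling back along it gives a prelinearization of $\sqsubseteq$ in $N$.
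\end{proof}

We can also say exactly when ties are avoidable in $N$.

\begin{cor}
In $N$, a preorder has a classwise prelinearization if and only if its set of equivalence classes can be linearly ordered. In particular, every partial order on $\RR$ has a linear extension, and a Borel preorder has a classwise prelinearization if and only if its equivalence relation is smooth.
\end{cor}

\begin{proof}
A classwise prelinearization orders the classes. Conversely, a linear order of the classes can be used to break the ties in any prelinearization. The quotient by a smooth relation injects into $\RR$. By the Harrington--Kechris--Louveau theorem \cite{HKL}, $E_0$ is Borel reducible to every nonsmooth Borel equivalence relation, so the quotient by such a relation has no linear order in $N$.
\end{proof}

\section{Extending the Solovay model}\label{sec:solovay}

By a Solovay model we mean the $L(\RR)$ of a $\Coll(\omega,{<}\theta)$-extension of $L$, where $\theta$ is inaccessible in $L$. We use the following standard criterion of Woodin; see \cite[Section~3.1]{La}.

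\begin{lemma}\label{woodin}
Let $\theta$ be inaccessible in $L$, and let $R^*$ be a set of reals in an outer model. Suppose that $L[x]$ is a generic extension of $L$ by a poset of size below $\theta$ for each $x\in R^*$, that $\RR\cap L[x,y]\subseteq R^*$ for all $x,y\in R^*$, and that $\sup_{x\in R^*}\omega_1^{L[x]}=\theta$. Then, in a further forcing extension, $R^*$ is the set of reals of a $\Coll(\omega,{<}\theta)$-extension of $L$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{solovay}]
Repeat the construction of Section~\ref{sec:model} with two changes. Let $\theta$ be inaccessible in $L$, and let $\bC_\alpha=\Coll(\omega,\mu_\alpha)$, where $\mu_\alpha=|\bP_\alpha|+|\alpha|+\aleph_0$.

Now $\bS_\alpha$ has size $\mu_\alpha<\theta$, and $\bB_\alpha$ makes $\mu_\alpha$ countable. So the continuum hypothesis holds in the $\bB_\alpha$-extension, and $\dot u_\alpha$ exists. The poset $\bP$ is a finite support iteration of posets of size below $\theta$, so it is $\theta$-cc and $\theta$ remains regular. Sibling roots still have different functions $t_r$. Nothing else about $\theta$ and $\bC_\alpha$ was used in Sections~\ref{sec:model} and~\ref{sec:prelin}. Hence $N$ satisfies $\ZF+\DC$ and (1)--(4).

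Every set of ordinals in $N$ is definable from some root $r$, so it belongs to $M_r$ by Lemma~\ref{reading}(a). Also $M_r\subseteq N$. If $r$ has level $\alpha$, the projections of the conditions in $\bS_\alpha$ form a dense subset of $\bB_\alpha$ of size at most $\mu_\alpha$, and $\mu_\alpha$ is countable in $M_r$. Therefore $M_r=L[x]$ for a real $x\in N$. This shows that $L(\RR)^N$ contains every set of ordinals in $N$.

Each real of $N$ lies in some $M_r$, and so generates an extension of $L$ by a poset of size below $\theta$. Moreover $\alpha<\omega_1^{M_r}<\theta$ when $r$ has level $\alpha$. Thus $\RR^N$ satisfies the hypotheses of Lemma~\ref{woodin}, and $L(\RR)^N$ is a Solovay model.
\end{proof}

\section{Outlook}

Our models satisfy choice for wellordered families only up to a prescribed length, and the proof of $\DC$ does not extend to uncountable sequences.

\begin{quest}
Are statements \textup{(1)} and \textup{(2)} of Theorem~\ref{main} jointly consistent with $\DC_{\omega_1}$, or with choice for all wellordered families?
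\end{quest}

Theorem~\ref{solovay} preserves the sets of ordinals of Solovay's model, but says nothing about the regularity of the new sets of reals.

\begin{quest}
Are these two statements jointly consistent with $\DC$ and the perfect set property for all sets of reals?
\end{quest}

\end{document}
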